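\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}{}_2^+(\R)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

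\title{Exceptional objects on Fano threefolds of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smooth intersection of a quadric and a cubic in $\PP^5$ has an exceptional object of rank $2$ modulo $4$ if and only if the quadric is smooth. This partly answers a question on exceptional pairs. For the proof, we determine the Mukai vectors of Galois invariant spherical objects on K3 surfaces whose Picard number over the ground field is one.
\end{abstract}

\section{Introduction}

\subsection{Motivations and results}

Let $X\subset\PP^5$ be a smooth complex complete intersection of a quadric $Q$ and a cubic. It is a Fano threefold of genus four, and $Q$ is the only quadric containing it. Either $Q$ is smooth, or it is a cone whose vertex is a point outside $X$.

When $Q$ is smooth, a rank two spinor bundle on $Q$ restricts to a bundle $\mc S$ such that $(\mc S,\mc O_X)$ is an exceptional pair, with $\chi(\mc S,\mc O_X)=4$. Kuznetsov and Perry study the orthogonal complement of such a pair in \cite{KP21}. The problem list \cite[\S 3]{Rep26} asks for the converse: \emph{if $D(X)$ contains an exceptional pair, must $Q$ be smooth?}

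The two kinds of threefolds are deformation equivalent, so the Euler form does not distinguish them. Moreover, one has to exclude complexes with arbitrarily many cohomology sheaves, and not only limits of the bundle $\mc S$. We find an obstruction which applies to all such complexes.

\begin{thm}\label{thm:Fano}
Let $X\subset \PP^5$ be a smooth complete intersection of a quadric $Q$ and a cubic. The following conditions are equivalent.
\begin{enumerate}
\item $Q$ is smooth.
\item $D(X)$ has an exceptional pair $(E,F)$ such that $4$ divides $\chi(E,F)$.
\item $D(X)$ has an exceptional object whose rank is congruent to $2$ modulo $4$.
\end{enumerate}
\end{thm}

In particular, for \emph{every} $X$ with singular $Q$, no exceptional pair has the Euler form of $(\mc S,\mc O_X)$. Theorem \ref{thm:Fano} falls short of a complete answer to the question: we do not exclude pairs in which neither member has rank $2$ modulo $4$. We know of no such pair on any $X$; see \S\ref{sec:further}.

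The obstruction lives on the generic hyperplane section through the vertex of $Q$. This K3 surface has Picard number one over its field of definition, but not over the algebraic closure. For such surfaces we prove the following.

\begin{thm}\label{thm:K3}
Let $S_K$ be a K3 surface over a subfield $K\subset\C$ such that $\Pic S_K$ has rank one. Put $S=S_K\otimes_K\C$ and $G=\Aut(\C/K)$, and let $H$ be the ample generator of $\NS(S)^G$.
\begin{enumerate}
\item Every $G$-invariant spherical object of $D(S)$ is stable with respect to some $G$-invariant stability condition.
\item A vector $v\in \Z\oplus\Z H\oplus\Z$ with $v^2=-2$ is the Mukai vector of a $G$-invariant spherical object if and only if there is no $D\in\NS(S)$ with
\begin{equation}\label{eqn:D}
D\cdot H=0,\qquad D^2=-6,\qquad v+(0,D,0)\ \text{divisible by }2.
\end{equation}
\end{enumerate}
\end{thm}

The closest earlier work is that of Bayer and Bridgeland \cite{BB17} on K3 surfaces of \emph{geometric} Picard number one. The strategy of moving a stability condition so as to shrink the range of phases of a rigid object is due to them. Here the geometric Picard number is arbitrary, and we move along a single geodesic in place of their flow. The condition \eqref{eqn:D} cannot occur in their setting. Galois actions on stability conditions are studied by Sosna \cite{So12}.

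\subsection{Notation and conventions}

We write $D(Y)$ for the bounded derived category of coherent sheaves on $Y$, and all restrictions are derived. The rank of a complex is the alternating sum of the ranks of its cohomology sheaves. An object $E$ is \emph{exceptional} if $\RHom(E,E)=\C$. Two exceptional objects form an \emph{exceptional pair} $(E,F)$ if $\RHom(F,E)=0$.

An object $E$ on a complex K3 surface $S$ is \emph{rigid} if $\Ext^1(E,E)=0$, and \emph{spherical} if $\RHom(E,E)=\C\oplus\C[-2]$. Its Mukai vector $v(E)$ lies in the lattice $\Lambda=\Z\oplus\NS(S)\oplus\Z$, where $(r,c,s)^2=c^2-2rs$, and we have $\chi(E,F)=-(v(E),v(F))$. A \emph{root} is a vector in $\Lambda$ of square $-2$. If $E$ and $F$ lie in the heart of a bounded t-structure, Serre duality gives
\begin{equation}\label{eqn:chi}
\chi(E,F)=\hom(E,F)-\ext^1(E,F)+\hom(F,E).
\end{equation}

Until \S\ref{subsec:Fano}, the symbols $S$, $G$ and $H$ are as in Theorem \ref{thm:K3}. The group $G$ acts on the scheme $S$, and an object $E$ is called \emph{invariant} if $g^*E\cong E$ for all $g\in G$.

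\section{Preliminaries}

\subsection{Invariant stability conditions on K3 surfaces}\label{subsec:stab}

Let $\Stab^\dagger(S)$ be the connected component of the space of stability conditions $\sigma=(Z,\mc P)$ constructed in \cite{Br08}. It contains the stability conditions $\sigma_{aH}$, $a\gg0$, with central charge $(e^{iaH},-)$, which are obtained by tilting with respect to $H$-slope. We identify $Z$ with the vector $\Omega\in\Lambda_\C$ such that $Z=(\Omega,-)$.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Br08})} Consider the set of $\Omega\in\Lambda_\C$ whose real and imaginary parts span a positive definite plane, and which are orthogonal to no root. The map $\sigma\mapsto\Omega$ makes $\Stab^\dagger(S)$ a covering space of a connected component of this set.
\item \textup{(Yoshioka, Bayer--Macr\`i; see \cite[Theorem 2.15]{BM14})} For every root $\delta$ and every $\sigma\in\Stab^\dagger(S)$, there is a $\sigma$-semistable object with Mukai vector $\delta$.
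\item \textup{(Mukai's lemma, \cite[Lemma 2.7]{HMS08})} Let $A\to E\to B$ be an exact triangle with $\Ext^{\le0}(A,B)=0$ and $\Ext^{<0}(B,B)=0$. If $E$ is rigid, then so are $A$ and $B$.
\end{enumerate}
\end{thm}

We also use the following standard facts from \cite{Br07} and \cite[\S\S 8--9]{Br08}. Each category $\mc P(\phi)$ is abelian of finite length, and its simple objects are the stable objects of phase $\phi$. The extremal phases $\phi^\pm(E)$ and the mass of an object depend continuously on $\sigma$. Hence semistability is a closed condition, which reduces (ii) to the case of general $\sigma$ stated in \cite{BM14}. Stability of an object with primitive Mukai vector is an open condition. Finally, on a compact set of stability conditions there is a constant $C$ with $\|v(E)\|\le C|Z(E)|$ for all semistable $E$.

By (iii), the Harder--Narasimhan (HN) factors of a rigid object are rigid. By \eqref{eqn:chi}, a nonzero rigid object $E$ in a heart satisfies $v(E)^2<0$.

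\medskip

The group $G$ acts on $\Lambda$ through a finite quotient. The space $V=\Lambda^G\otimes\R$ has signature $(2,1)$. We denote by $\bar v$ the orthogonal projection of $v\in\Lambda$ to $V$, that is, the average of the orbit of $v$. The complement $V^\perp=H^\perp\subset\NS(S)_\R$ is negative definite, so that $v^2\le\bar v^2$. It contains no root, because $H$ is ample.

Let $\HH$ be the hyperbolic plane, viewed as the convex open set of negative lines in the projective plane $\PP(V)$. We write $[v]$ for the line spanned by $v$. A point of $\HH$ is called a \emph{puncture} if it equals $[\bar\delta]$ for a root $\delta$. Such vectors $\bar\delta$ lie in the dual lattice of $\Lambda^G$ and satisfy $-2\le\bar\delta^2<0$. Therefore a compact subset of $\HH$ contains only finitely many punctures. Let $\HH^\circ$ be the complement of the punctures.

Define $\Sigma$ to be the connected component of $\{\sigma\in\Stab^\dagger(S)\mid\Omega\in V_\C\}$ containing $\sigma_{aH}$. The action of $G$ on stability conditions fixes $\sigma_{aH}$, and $G$ fixes $V_\C$ pointwise. By the uniqueness of path lifting, \emph{every $\sigma\in\Sigma$ is $G$-invariant}. In particular, the HN factors of an invariant object are invariant.

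For $\sigma\in\Sigma$ we have $Z(v)=Z(\bar v)$, and $x(\sigma):=\ker(Z|_V)$ is a point of $\HH^\circ$. By Theorem \ref{thm:known}(i), the map $x$ makes $\Sigma/\GLt$ a covering space of $\HH^\circ$. Thus paths and contractible subsets of $\HH^\circ$ can be lifted to $\Sigma$, uniquely up to the action of $\GLt$ once one point is lifted.

We call $\sigma\in\Sigma$ \emph{generic} if $x(\sigma)$ lies in no two-dimensional subspace of $V$ defined over $\Q$. For generic $\sigma$ and $v,w\in\Lambda$, the numbers $Z(v)$ and $Z(w)$ are proportional over $\R$ only when $\bar v$ and $\bar w$ are proportional.

The following lemma is well known.

\begin{lem}\label{lem:line}
Let $\sigma_t=(Z_t,\mc P_t)$ be a path in $\Sigma$.
\begin{enumerate}
\item If $\Im Z_t$ does not depend on $t$, then neither do the categories $\mc P_t(1)$ and $\mc P_t((0,1))$.
\item Let $E$ be an invariant object, and suppose that all the points $x(\sigma_t)$ lie on one projective line through $[v(E)]$. If $E$ is $\sigma_t$-semistable for one $t$, then it is so for all $t$.
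\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $E\in\mc P_t(1)$ and $t'$ close to $t$. Let $A\to E$ be the part of its $\sigma_{t'}$-HN filtration with phases greater than $1$. Both $A$ and the cone of this map lie in the heart $\mc P_t((1/2,3/2])$, so the $\sigma_t$-semistability of $E$ gives $\Im Z_t(A)\ge0$. If $A$ were nonzero, we would have $\Im Z_{t'}(A)<0$. Hence $A=0$, and $\Im Z_{t'}(E)=0$ implies $E\in\mc P_{t'}(1)$. So the condition $E\in\mc P_t(1)$ is open in $t$, as well as closed.

The condition $E\in\mc P_t((0,1))$ is open. It is also closed, being equivalent to $E\in\mc P_t([0,1])$ together with $\Hom(\mc P_t(1),E)=\Hom(E,\mc P_t(0))=0$.

(ii) Using the action of $\GLt$, we may assume that $\Im Z_t$ is a fixed equation of the given line. Then $E$ has integral phase, and (i) applies.
\end{proof}

\subsection{Some lemmas on rigid objects}

The set of negative vectors in $V$ has two connected components, exchanged by $-1$. If $\bar v(E)^2<0$, we call the component containing $\bar v(E)$ the \emph{sign} of $E$. Two vectors in the same component have negative product. Hence
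\begin{equation}\label{eqn:sign}
\chi(E,F)>0\quad\text{for invariant objects $E$ and $F$ of the same sign.}
\end{equation}

Fix $\sigma\in\Sigma$ and $\phi\in\R$. A \emph{block} is a $G$-orbit of isomorphism classes of stable objects $B\in\mc P(\phi)$ with $\bar v(B)^2<0$. For such $B$ we have $v(B)^2<0$, so $v(B)$ is a root by \eqref{eqn:chi}, and $[\bar v(B)]$ is a puncture. By \eqref{eqn:chi} again, $v(B)$ determines $B$ among the stable objects of phase $\phi$. Thus a block is a finite set. The vector $\bar v(B)$ depends only on the block, and we call it the \emph{class} of the block.

A nonzero invariant object of $\mc P(\phi)$ is called \emph{pure} if all its stable factors belong to one block. Its Mukai vector is then a positive multiple of the class of that block.

\begin{lem}\label{lem:block}
\begin{enumerate}
\item Every invariant rigid object of $\mc P(\phi)$ has a filtration whose factors are pure and rigid.
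\item There is at most one block of each sign in $\mc P(\phi)$. If $\sigma$ is generic, there is at most one block altogether.
\item If $E$ is pure, then each member of its block is both a subobject and a quotient of $E$ in $\mc P(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E\ne0$ be such an object, and choose a stable subobject $B$. Let $E'\subset E$ be the largest subobject whose stable factors all lie in the orbit of $B$. Then $E'$ and $E/E'$ are invariant, and $\Hom(E',E/E')=0$. Both are rigid by Mukai's lemma, and hence $v(E')^2<0$. The vector $v(E')=\bar v(E')$ is a multiple of $\bar v(B)$, so the orbit of $B$ is a block. We conclude by induction on the length.

(ii) The direct sum of the members of a block is invariant. For two distinct blocks, these sums have $\chi\le0$ by \eqref{eqn:chi}, so their signs are opposite by \eqref{eqn:sign}. If $\sigma$ is generic, the classes of two blocks are positive multiples of each other, and so have the same sign.

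(iii) The sets of stable subobjects and of stable quotients of $E$ are nonempty and preserved by $G$.
\end{proof}

Suppose that an invariant rigid object $F\in\mc P(\phi)$ is not pure. Then $v(F)=\alpha a+\beta b$ with $\alpha,\beta>0$, where $a$ and $b$ are the classes of the two blocks, and $a$ has the sign of $F$. The line $x(\sigma)$ is spanned by $a-\gamma b$ for some $\gamma>0$. As $v(F)$, $a$ and $-b$ have the same sign, the points $[v(F)]$, $[a]$, $x(\sigma)$, $[b]$ lie on a segment of $\HH$ in this order. We record that
\begin{equation}\label{eqn:between}
\text{the puncture $[a]$ lies strictly between $[v(F)]$ and $x(\sigma)$.}
\end{equation}

The next lemma is the main technical step.

\begin{lem}\label{lem:triangle}
Let $\sigma_t$, $0\le t<\eta$, be a path in $\Sigma$ such that $x_t=x(\sigma_t)$ parametrizes a segment. Let $M$ and $N$ be invariant rigid objects of opposite signs with $\Hom(M,N)=0$, which are $\sigma_t$-semistable for all $t$. Suppose that their phases satisfy
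$$
\phi_0(M)=\phi_0(N),\qquad \phi_t(M)<\phi_t(N)<\phi_t(M)+1\quad(t>0).
$$
Then $N$ is pure with respect to $\sigma_0$.
\end{lem}

\begin{proof}
Put $m=v(M)$ and $n=v(N)$. The assumption on the phases shows that $m$ and $n$ are independent, that $x_0$ lies on the open segment $I\subset\HH$ joining $[m]$ and $[n]$, and that $x_t$ is not on the line spanned by $I$ for $t>0$.

Choose $t_1>0$ so small that all punctures in the closed triangle with vertices $[m]$, $[n]$, $x_{t_1}$ lie on the closure of $I$. Let $\Delta$ be this triangle with the punctures, $[m]$ and $[n]$ removed. It is contractible, so the path $(\sigma_t)_{t\le t_1}$ extends to a lift of $\Delta$ to $\Sigma$. We may therefore speak of semistability at a point of $\Delta$.

For each $x\in\Delta\setminus I$, the line through $x$ and $[m]$ contains a point $x_t$ with $0<t\le t_1$, and the segment from $x$ to $x_t$ lies in $\Delta$. By Lemma \ref{lem:line}(ii), $M$ is semistable at $x$. The same holds for $N$. By closedness, both are semistable on all of $\Delta$. Their phase difference $\phi(N)-\phi(M)$ is not an integer on $\Delta\setminus I$, so it lies in $(0,1)$ there. On $\Delta\cap I$ it is an even integer, hence zero.

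Choose $y\in I$ strictly between $[m]$ and $x_0$, so close to $[m]$ that the half-open segment $([m],y]$ contains no puncture. By \eqref{eqn:between}, $M$ is pure at $y$.

We next show that $N$ is pure at $y$. Let $B$ be a stable subobject of $N$ at $y$. Since $\Hom(M,N)=0$, Lemma \ref{lem:block}(iii) shows that $B$ is not in the block of $M$. If $N$ were not pure, we would have $n=\alpha m+\beta\bar v(B)$ with $\alpha,\beta>0$. At points of $\Delta\setminus I$ near $y$, the object $B$ is still stable, and $\phi(M)<\phi(N)$ would force $\phi(B)>\phi(N)$. This contradicts $\Hom(B,N)\ne0$. Thus the two blocks at $y$ of phase $\phi(M)$ have classes which are positive multiples of $m$ and of $n$.

Finally, suppose that $N$ is not pure at $x_0$. By Lemma \ref{lem:block}(i) and \eqref{eqn:between}, there is a pure rigid object $A$ at $x_0$ such that $[v(A)]$ lies strictly between $x_0$ and $[n]$. In particular, the coefficients of $m$ and $n$ in $v(A)$ are nonzero and have opposite signs. For small $t$, the stable factors of $A$ remain $\sigma_t$-stable and have a common phase, so $A$ is $\sigma_t$-semistable.

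The point $x_0$ lies between $y$ and $[v(A)]$. Hence, for $x\in\Delta\setminus I$ near $y$, the line through $x$ and $[v(A)]$ contains a point $x_t$ with $t>0$ small. By Lemma \ref{lem:line}(ii), $A$ is semistable at all such $x$, and therefore at $y$. At $y$, some shift of $A$ has the same phase as $M$. By Lemma \ref{lem:block}(i), one of $\pm v(A)$ is then a non-negative combination of $m$ and $n$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:Fano} and \ref{thm:K3}}

\subsection{Invariant spherical objects}

We first make an invariant spherical object semistable. The proof is divided into several claims.

\begin{prop}\label{prop:semistable}
Every invariant spherical object $E$ is semistable with respect to some generic $\sigma\in\Sigma$.
\end{prop}

Assume the contrary. Choose a generic $\sigma\in\Sigma$ for which the integer
$$
\ell=\lfloor\phi^+(E)-\phi^-(E)\rfloor\ge0
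$$
is as small as possible.

We shall use the following observation. If $\ell\ge1$ and the cohomology objects of $E$ with respect to some heart lie in degrees $-\ell,\dots,0$, then
\begin{equation}\label{eqn:extreme}
\Hom(H^0(E),H^{-\ell}(E))=\Hom(E,E[-\ell])=0.
\end{equation}

\begin{cla}
The number $\phi^+(E)-\phi^-(E)$ is not an integer.
\end{cla}

\begin{proof}
Otherwise it equals $\ell$, and $\ell\ge1$. Let $N[\ell]$ and $M$ be the first and the last HN factors of $E$. Then $M$ and $N$ are invariant rigid objects of the same phase, so $\Hom(M,N)\ne0$ by Lemma \ref{lem:block}. Shift $E$ so that this phase lies in $(0,1]$. In the heart $\mc P((0,1])$, the object $M$ is a quotient of $H^0(E)$ and $N$ is a subobject of $H^{-\ell}(E)$. This contradicts \eqref{eqn:extreme}.
\end{proof}

After acting by $\GLt$, which does not change $\ell$, we may thus assume that
$$
0<\phi^-(E)<\phi^+(E)-\ell<1,\qquad Z=(u_1+iu_2,-),
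$$
where $u_0,u_1,u_2$ is an orthogonal basis of $V$ with $u_0^2=-1$ and $u_1^2=u_2^2=1$. There are only countably many punctures. After a small rotation of $(u_1,u_2)$, we may therefore assume that the line $\PP(u_2^\perp)$ contains none of them. For $t\in\R$, set
$$
u_0(t)=\cosh t\,u_0+\sinh t\,u_1,\qquad u_1(t)=\sinh t\,u_0+\cosh t\,u_1.
$$
The central charges $Z_t=(u_1(t)+iu_2,-)$ lift to a path $\sigma_t$ in $\Sigma$ with $\sigma_0=\sigma$ and $x(\sigma_t)=[u_0(t)]$. Since $\sigma$ is generic, $u_2^\perp$ is not defined over $\Q$, and so $\sigma_t$ is generic for all but countably many $t$.

By Lemma \ref{lem:line}(i), the heart $\mc A=\mc P_t((0,1])$ does not depend on $t$. The cohomology objects of $E$ with respect to $\mc A$ lie in degrees $-\ell,\dots,0$. The same lemma shows that $\phi_t^-(E)$ and $\phi_t^+(E)-\ell$ lie in $(0,1)$ for all $t$. Let $N_t[\ell]$ and $M_t$ be the first and the last $\sigma_t$-HN factors of $E$. They are invariant and rigid. In $\mc A$, the object $N_t$ is a subobject of $H^{-\ell}(E)$, and $M_t$ is a quotient of $H^0(E)$.

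\begin{cla}\label{cla:walls}
There is a closed discrete subset $W\subset\R$ such that the HN filtration of $E$ is constant on each component of $\R\setminus W$. Moreover, $\Hom(M_t,N_{t'})=0$ for all $t,t'\notin W$.
\end{cla}

\begin{proof}
On a compact interval the mass of $E$ is bounded. Hence only finitely many Mukai vectors occur for the stable factors of its HN factors. If two of them have non-proportional projections to $V$, their central charges are proportional for at most one value of $t$. Away from these finitely many values, the stable factors of each HN factor have proportional projections. They remain stable and of equal phase for nearby $t$, so the HN filtration is locally constant.

If $\ell\ge1$, the vanishing follows from \eqref{eqn:extreme}. Suppose that $\ell=0$. Each component of $\R\setminus W$ contains a generic value, so $N_{t'}$ is a proper subobject of $E\in\mc A$. A nonzero map $M_t\to N_{t'}$ would give a nonzero endomorphism of $E$ which is not invertible. This is impossible for a spherical object.
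\end{proof}

Consider the continuous function
$$
h(t)=\cot\bigl(\pi\phi_t(M_t)\bigr)-\cot\bigl(\pi\phi_t(N_t)\bigr).
$$

\begin{cla}\label{cla:monotone}
We have $h\ge0$ on $\R$. For $t\notin W$, the objects $M_t$ and $N_t$ have opposite signs, $h(t)>0$ and $|h'(t)|>2$. The sign of $h'(t)$ is determined by the sign of $N_t$.
\end{cla}

\begin{proof}
Let $t\notin W$ be generic. The minimality of $\ell$ gives $\phi_t(M_t)\le\phi_t(N_t)$. Equality would imply $\Hom(M_t,N_t)\ne0$ by Lemma \ref{lem:block}, contrary to Claim \ref{cla:walls}. Hence $h(t)>0$, and $h\ge0$ everywhere by continuity. We also obtain $\Hom(N_t,M_t)=0$, so $\chi(M_t,N_t)\le0$ by \eqref{eqn:chi}. By \eqref{eqn:sign}, the signs are opposite. This then holds on the whole component of $\R\setminus W$ containing $t$.

For $v\in V$ with $v^2<0$ and $(u_2,v)>0$, we have
$$
\frac{d}{dt}\,\frac{\Re Z_t(v)}{\Im Z_t(v)}=\frac{(u_0(t),v)}{(u_2,v)},
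\qquad
(u_0(t),v)^2=(u_1(t),v)^2+(u_2,v)^2-v^2.
$$
So this derivative is greater than $1$ on one component of the negative cone, and less than $-1$ on the other. Applying this to $v(M_t)$ and $v(N_t)$ gives the assertions on $h'$. A non-negative function with nonzero derivative on an open interval is positive there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semistable}]
If $N_t$ had the same sign for all $t\notin W$, Claim \ref{cla:monotone} would force $h$ to take negative values. Hence the sign changes at some $t_0\in W$. Denote by $(M',N')$ and $(M'',N'')$ the pairs $(M_t,N_t)$ on the two intervals adjacent to $t_0$. These four objects are $\sigma_{t_0}$-semistable, and
$$
\phi_{t_0}(M')=\phi_{t_0}(M'')\le\phi_{t_0}(N')=\phi_{t_0}(N'').
$$
The objects $M'$ and $N''$ have the same sign, and $\Hom(M',N'')=0$. By \eqref{eqn:chi} and \eqref{eqn:sign}, we get $\Hom(N'',M')\ne0$. Therefore all four phases are equal.

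By Claims \ref{cla:walls} and \ref{cla:monotone}, Lemma \ref{lem:triangle} applies on each side of $t_0$. It shows that both $N'$ and $N''$ are pure with respect to $\sigma_{t_0}$. Their signs are opposite, so their blocks are the only blocks of this phase. By Lemma \ref{lem:block}, a stable quotient of $M'$ is then a subobject of $N'$ or of $N''$. This contradicts Claim \ref{cla:walls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
(i) Take $\sigma$ as in Proposition \ref{prop:semistable}. By Lemma \ref{lem:block}, $E$ is pure, and some stable object $B$ is both a quotient and a subobject of $E$. The nonzero endomorphism $E\to B\to E$ is invertible, so $E\cong B$.

(ii) Suppose that $v=v(E)$ for an invariant spherical object $E$, and that $D$ satisfies \eqref{eqn:D}. Choose $\sigma\in\Sigma$ for which $E$ is stable. The vector $\delta=\frac12(v+(0,D,0))$ is a root with $\bar\delta=v/2$. By Theorem \ref{thm:known}(ii), there is a semistable object $A$ with $v(A)=\delta$. After an even shift, it has the same phase as $E$. Since $\chi(A,E)=1$, there is a nonzero map $A\to E$ or $E\to A$. The stable object $E$ is thus a quotient or a subobject of $A$ in $\mc P(\phi(E))$. This is absurd, because $Z(A)=Z(E)/2$.

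Conversely, suppose that no such $D$ exists. Choose a generic $\sigma\in\Sigma$ and a semistable object $E$ with $v(E)=v$. Let $\delta$ be the Mukai vector of a stable factor of $E$. By genericity, $\bar\delta=\lambda v$ with $0<\lambda\le1$. Then $\delta^2\le\bar\delta^2<0$, so $\delta$ is a root. As $(\delta,v)=-2\lambda$ is an integer, $\lambda$ is $1/2$ or $1$. If $\lambda=1/2$, then $2\delta-v=(0,D,0)$ with $D$ as in \eqref{eqn:D}. Hence $\lambda=1$, and $E$ is stable. By \eqref{eqn:chi}, it is spherical and is the only stable object with its phase and Mukai vector. Therefore it is invariant.
\end{proof}

\subsection{Hyperplane sections through the vertex}\label{subsec:Fano}

Let $X$ be as in Theorem \ref{thm:Fano}. Then $\Pic X$ is generated by the hyperplane class $H$, and $\omega_X=\mc O_X(-1)$. A smooth hyperplane section $S$ is a K3 surface with $H^2=6$. For $E,F\in D(X)$, Serre duality and the restriction sequence give an exact triangle
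\begin{equation}\label{eqn:restriction}
\RHom_X(F,E)^*[-3]\to\RHom_X(E,F)\to\RHom_S(E|_S,F|_S).
\end{equation}
Consequently, the restriction of an exceptional object $E$ is spherical. Its Mukai vector has the form $(r,cH,s)$, where $r$ is the rank of $E$ and
\begin{equation}\label{eqn:rs}
rs=3c^2+1.
\end{equation}

\begin{cla}\label{cla:parity}
\begin{enumerate}
\item For a solution of \eqref{eqn:rs}, we have $r\equiv2\pmod4$ if and only if $(r,c,s)\equiv(0,1,0)\pmod2$.
\item If $(E,F)$ is an exceptional pair on $X$ and $4$ divides $\chi(E,F)$, then $E$ or $F$ has rank $2$ modulo $4$.
\end{enumerate}
\end{cla}

\begin{proof}
(i) If $r$ is even, then $c$ is odd and $rs\equiv4\pmod8$. The assertion follows.

(ii) Put $v=v(E|_S)$ and $w=v(F|_S)$. By \eqref{eqn:restriction}, we have $(v,w)=-\chi(E,F)$. Suppose that neither rank is $2$ modulo $4$. By (i) and \eqref{eqn:rs}, the coordinates $(r,c,s)$ of each of $v$ and $w$ are congruent modulo $2$ to one of
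$$
(1,0,1),\qquad(1,1,0),\qquad(0,1,1).
$$
Two distinct vectors in this list have odd product. Hence $v-w=2z$ for some $z\in\Lambda$. The lattice $\Lambda$ is even, so $-4-2(v,w)=4z^2$ is divisible by $8$. Thus $(v,w)\equiv2\pmod4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
The implication (i)$\Rightarrow$(ii) is known (see \cite{KP21}). To check it, identify $Q$ with the Grassmannian $\operatorname{Gr}(2,4)$, and let $\mc U$ be the tautological subbundle. By the Borel--Weil--Bott theorem, $\mc U$ is exceptional, $\chi(\mc U^\vee)=4$, and the bundles
$$
\mc U,\qquad \mc U(-3),\qquad \mc U^\vee(-3),\qquad \mc U^\vee\otimes\mc U(-3)
$$
are acyclic. Hence $(\mc U|_X,\mc O_X)$ is an exceptional pair with $\chi=4$.

The implication (ii)$\Rightarrow$(iii) is Claim \ref{cla:parity}(ii).

For (iii)$\Rightarrow$(i), assume that $Q$ is singular and that $E$ is an exceptional object of rank $2$ modulo $4$. Since $X$ is smooth, the singular locus of $Q$ does not meet the cubic, so it is a single point. Projection from this point is a finite morphism $\pi\colon X\to Q_0$ of degree three onto a smooth quadric $Q_0\subset\PP^4$.

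Choose a finitely generated field $k\subset\C$ over which $X$, $\pi$ and $E$ are defined. Let $\mc Y\subset X_k\times(\PP^4_k)^\vee$ be the universal family of preimages of hyperplane sections of $Q_0$. Let $K$ be the function field of $(\PP^4_k)^\vee$, and $S_K$ the generic fibre of $\mc Y$ over $(\PP^4_k)^\vee$. By Bertini's theorem, $S_K$ is a smooth K3 surface. The variety $\mc Y$ is a $\PP^3$-bundle over $X_k$, so $\Pic\mc Y$ is generated by the hyperplane classes of the two factors. The restriction $\Pic\mc Y\to\Pic S_K$ is surjective, and hence $\Pic S_K=\Z H$.

Embed $K$ in $\C$ over $k$. Then $S=S_K\otimes_K\C$ is a smooth hyperplane section of $X$ to which Theorem \ref{thm:K3} applies; the class $H$ is primitive because $H^2=6$. The spherical object $E|_S$ is defined over $K$, and so it is invariant.

The surface $S$ is a triple cover of a smooth quadric surface. The two rulings pull back to classes $e,f\in\NS(S)$ with
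$$
e+f=H,\qquad e^2=f^2=0,\qquad e\cdot f=3.
$$
Thus $D=e-f$ satisfies $D\cdot H=0$ and $D^2=-6$. By Claim \ref{cla:parity}(i), the vector
$$
v(E|_S)+(0,D,0)=\bigl(r,\ (c+1)e+(c-1)f,\ s\bigr)
$$
is divisible by $2$. This contradicts Theorem \ref{thm:K3}(ii).
\end{proof}

\section{Further questions}\label{sec:further}

Theorem \ref{thm:Fano} answers the question of \cite{Rep26} affirmatively for pairs of vector bundles of rank at most three. Indeed, rank three does not occur by \eqref{eqn:rs}. Two line bundles never form an exceptional pair, because $\chi(\mc O_X(j))=\frac12(2j+1)(j^2+j+2)$ has no integral zero. So one member has rank two.

In general, what remains of the question is the following.

\begin{prob}
Suppose that $Q$ is singular. Is there an exceptional pair on $X$ each of whose members has rank odd or divisible by $4$?
\end{prob}

For such ranks, Claim \ref{cla:parity}(i) shows that the condition \eqref{eqn:D} is never satisfied. By Theorem \ref{thm:K3}(ii), the corresponding Mukai vectors are therefore realized by invariant spherical objects. A negative answer would need information about extending such objects from $S$ to $X$, which our argument does not use.

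\begin{thebibliography}{HMS08}

\bibitem[BB17]{BB17}
A. Bayer, T. Bridgeland, Derived automorphism groups of K3 surfaces of Picard rank 1. Duke Math. J. 166 (2017), 75--124.

\bibitem[BM14]{BM14}
A. Bayer, E. Macr\`i, MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations. Invent. Math. 198 (2014), 505--590.

\bibitem[Br07]{Br07}
T. Bridgeland, Stability conditions on triangulated categories. Ann. of Math. 166 (2007), 317--345.

\bibitem[Br08]{Br08}
T. Bridgeland, Stability conditions on K3 surfaces. Duke Math. J. 141 (2008), 241--291.

\bibitem[HMS08]{HMS08}
D. Huybrechts, E. Macr\`i, P. Stellari, Stability conditions for generic K3 categories. Compos. Math. 144 (2008), 134--162.

\bibitem[KP21]{KP21}
A. Kuznetsov, A. Perry, Serre functors and dimensions of residual categories, arXiv:2109.02026.

\bibitem[Rep26]{Rep26}
Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

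\bibitem[So12]{So12}
P. Sosna, Stability conditions under change of base field. Math. Nachr. 285 (2012), 364--376.

\end{thebibliography}
\end{document}
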